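\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\find}{\mathrm{find}}
\newcommand{\quick}{\mathrm{quick}}

\title{Smoothed Analysis of Hoare's Find and Quicksort for Arbitrary Noise and Arbitrary Pivot Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Fouz, Kufleitner, Manthey, and Zeini Jahromi showed that Hoare's find has smoothed complexity $\Theta\bigl(\frac{n}{d+1}\sqrt{n/d}+n\bigr)$ if the noise is uniform on $[0,d]$ and the pivot is always the first element. We remove both restrictions from the upper bound.

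For every atomless noise distribution, with concentration function $Q$, and for every pivot rule that makes $O(1)$ comparisons per call, Hoare's find needs
$O\bigl(n+nQ(1)\inf_{t>0}(nQ(t)+1/t)\bigr)$
comparisons in expectation. This includes median-of-three, with stable or in-place partitioning. For the first-element and median-of-three rules with stable partitioning, the bound is tight for every monotone density.

We also settle the conjecture of Fouz et al.\ that the bounds for uniform noise hold for all densities bounded by $1/d$. It is true for Hoare's find in general and for left-to-right maxima. It is false for finding the median and for quicksort, and we give the correct bounds in both cases.

Finally, we determine the smoothed complexity of Hoare's find for every individual rank under uniform noise, and we prove tight bounds for Gaussian noise.
\end{abstract}

\section{Introduction}

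Smoothed analysis, due to Spielman and Teng~\cite{ST}, measures the expected cost of an algorithm on an input that is chosen by an adversary and then perturbed at random. A smoothed bound is most convincing if it is robust. It should not hinge on the exact shape of the noise, which is rarely known, or on details in which implementations differ.

Hoare's find and quicksort~\cite{Hoare} both choose a pivot and split the input into the smaller and the larger elements. Quicksort recurses on both parts. Hoare's find looks for the $k$-th smallest element and recurses only on the part that contains it. On random inputs they need $\Theta(n\log n)$ and $\Theta(n)$ comparisons, respectively, but an adversary can force $\Theta(n^2)$. Fouz, Kufleitner, Manthey, and Zeini Jahromi~\cite{FKMZ} determined the smoothed complexity of Hoare's find when the noise is uniform, the pivot is the first element, and partitioning preserves the order of the elements.

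Their upper bound uses all three assumptions. They conjectured that uniformity can be replaced by a bound on the density, and they expected that the median-of-three rule is no worse than the first-element rule. Our first goal is a single upper bound that covers all atomless noise distributions and all pivot rules of constant cost. Our second goal is to find out which of the finer bounds for uniform noise survive in this generality.

\subsection{Preliminaries}

Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, $y_+=\max\{y,0\}$, and $\log$ is the binary logarithm. The length of an interval $J$ is $|J|$.

\paragraph{Perturbation Model.}
A \emph{noise distribution} is an atomless probability distribution $\mu$ on $\R$. It may depend on $n$. The adversary chooses $s\in[0,1]^n$, and the input is $X_i=s_i+\nu_i$, where $\nu_1,\dots,\nu_n$ are independent with law $\mu$. We write $\mu_i$ for the law of $X_i$. Almost surely, the $X_i$ are distinct. Our bounds are expressed by L\'evy's concentration function $Q$ and two derived quantities:
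\[
Q(t)=\sup_{y\in\R}\mu([y,y+t]),\qquad q=Q(1),\qquad h=\inf_{t>0}\Bigl(nQ(t)+\frac1t\Bigr).
\]
We have $Q(t')\le\lceil t'/t\rceil\,Q(t)$. In particular, $Q(t)\ge qt/2$ for $t\le1$, and hence
\begin{equation}\label{eq:h}
\min\{nq,\sqrt{nq}\}\le h\le nq+1 .
\end{equation}
If $\mu$ has a density bounded by $1/d$, then $q\le\min\{1,1/d\}$ and $h\le2\sqrt{n/d}$. For the uniform distribution on $[0,d]$, we have $q=\min\{1,1/d\}$ and $h=\min\{n,2\sqrt{n/d}\}$.

We call a density \emph{monotone} if, up to reflection, it is non-decreasing on some half-line $(-\infty,z)$ and vanishes on $(z,\infty)$. Uniform, exponential, half-normal, and Pareto densities are monotone.

\paragraph{Pivot Rules.}
A \emph{call} receives a non-empty set $S\subseteq[n]$ of positions. It asks $\beta$ yes/no questions about the input, one after the other, and then names a pivot $i\in S$. It compares $X_i$ with the other $|S|-1$ elements. The sets of smaller and of larger elements, if non-empty, are passed to its left and right child.

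The \emph{history} of a call consists of the answers, pivots, and partitions of its ancestors, together with the answers it has received itself. A \emph{pivot rule with budget $\beta$} chooses the questions and the pivot as arbitrary functions of the history. It may also depend on $n$, $s$, and $\mu$. We extend it arbitrarily to histories that cannot occur. The budget is a constant, and all constants in our asymptotic notation depend on $\beta$ only. Some limit is necessary, since $\lceil\log n\rceil$ questions suffice to select the minimum in every call.

This definition covers every rule that selects the pivot with at most $\beta$ comparisons within the current subarray. It also covers in-place partitioning, because the arrangement of the subarray is then a function of the history. Randomized rules are handled by fixing their random bits. For lower bounds, we use the two rules of~\cite{FKMZ}, in which $S$ is kept in its original order:
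\begin{description}
\item[Classic rule:] The pivot is the first element of $S$ (budget $0$).
\item[Median-of-three rule:] The pivot is the median of the first, the middle, and the last element of $S$ (budget $3$).
\end{description}

\paragraph{Quicksort, Hoare's Find, and the Recursion Tree.}
The calls form a binary tree with $n$ nodes, whose root receives $[n]$. Every call has an open interval $I=(a,b)$ with $S=\{j\mid X_j\in I\}$. The root has the interval $\R$, and the children of a call have the intervals $(a,X_i)$ and $(X_i,b)$. Whenever we speak about a call, the letters $S$, $I$, $a$, $b$, and $i$ have this meaning.

A \emph{path} always starts at the root and may end at any call. At every call except its last one, the path enters one of $(a,X_i)$ and $(X_i,b)$. We call the other interval the \emph{discarded piece}. The discarded pieces of a path are pairwise disjoint.

As in~\cite{FKMZ}, a call costs $|S|-1$ comparisons; the questions would add at most $\beta n$ in total. We write $\quick$ for the cost of all calls, and $\find(k)$ for the cost of the path to the call whose pivot is the $k$-th smallest element. We put $\find=\max_k\find(k)$. (If the rule depends on $k$, our bounds hold for each fixed $k$.) The \emph{height} $H$ is the largest number of calls on a path. It bounds the number of scan maxima of~\cite{FKMZ}, which is the length of the rightmost path. For the classic rule, these are the left-to-right maxima, and the tree is the binary search tree of the input. For every input, $H\ge\log n$, $\find(k)\ge n-1$, and $\quick=\Omega(n\log n)$.

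\paragraph{Tail Bounds.}
If $Y$ is a sum of independent indicators and $\E Y\le M$, then
\begin{align}
\PP(Y\ge 2M+y)&\le2^{-y} &&\text{for } y\ge0,\label{eq:ch1}\\
\PP(Y\ge\E Y+y)&\le\exp\bigl(-y^2/(3M)\bigr)&&\text{for }0\le y\le M.\label{eq:ch2}
\end{align}
The first bound follows from $\E\,2^Y\le\e^M\le4^M$, the second from Bernstein's inequality. A binomial variable $Y$ satisfies $Y\ge\lfloor\E Y\rfloor$ with probability at least $1/2$~\cite{KB}. \emph{With high probability} means with probability $1-O(n^{-2})$. As no cost exceeds $n^2$, the exceptional events add only $O(1)$ to an expectation, and we ignore them.

\subsection{Known Results}

Banderier, Beier, and Mehlhorn~\cite{BBM} began the smoothed analysis of quicksort in the model of partial permutations. For additive noise, Damerow et al.~\cite{D03} bounded the number of left-to-right maxima by $O(\sqrt{(n/d)\log n}+\log n)$ for unimodal densities bounded by $1/d$. For uniform noise on $[0,d]$ and the classic rule, Manthey and Tantau~\cite{MT} proved the tight bounds $\Theta(\sqrt{n/d}+\log n)$ for the height and $\Theta\bigl(\frac n{d+1}\sqrt{n/d}+n\log n\bigr)$ for quicksort. The joint journal version~\cite{D12} also contains the bound $O(\sigma^{-1}\log^{3/2}n+\log n)$ for left-to-right maxima under Gaussian noise with standard deviation $\sigma$.

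The closest work is that of Fouz et al.~\cite{FKMZ}, to whose arXiv version we refer. Their main theorem is the bound $\Theta\bigl(\frac n{d+1}\sqrt{n/d}+n\bigr)$ for Hoare's find with uniform noise and the classic rule. For the median, they found a phase transition at $d=2$. Their bounds are $\Omega((2-d)n^{3/2})$ and $O(n^{3/2})$ for $\frac12<d<2$, $\Theta(n\log n)$ for $d=2$, and $O(\frac d{d-2}n)$ for $d$ bounded away from $2$ from above. For median-of-three, they proved tight bounds for scan maxima, but only lower bounds for Hoare's find and quicksort.

Recently, Mirfakhar, Balcan, and Beyhaghi~\cite{MBB} proved a height bound of $O(\sqrt{\phi n})$ for search trees whose keys are drawn from densities on $[0,1]$ that are bounded by $\phi$. Their densities may even be chosen adaptively, but the keys lie in a bounded range and are inserted in the given order. Pivot rules that make $O(1)$ comparisons were considered by McIlroy~\cite{McI}, who showed that an adversary can make quicksort quadratic for any deterministic rule of this kind.

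\subsection{New Results}

Our main result (Section~\ref{sec:general}) is that
\[
\E\,\find=O(n+nqh)\qquad\text{and}\qquad\E H=O(h+\log n)
\]
for every noise distribution and every pivot rule with constant budget. Both bounds are tight for every monotone density, for the classic rule as well as for median-of-three. Up to constant factors, they are also the best possible bounds in terms of $Q$. Uniform noise with the classic rule gives the main theorem of~\cite{FKMZ}, and uniform noise with median-of-three gives the upper bound left open there.

For uniform noise, we then determine the cost of finding the $k$-th smallest element for all $n$, $d$, and $k$ (Section~\ref{sec:rank}). This closes the gaps on both sides of the phase transition for the median.

Section~\ref{sec:density} completes the answer to the conjecture of Fouz et al.; see Table~\ref{tab}. For $d=n^{1/3}$, for example, the conjecture predicts $O(n\log n)$ comparisons for quicksort, while the truth is $\Theta(n^{4/3})$. What governs quicksort is the total variation of the density. As a consequence, the conjectured bound does hold for unimodal densities.

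\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
 & uniform noise & worst density $\le1/d$ & conjecture\\
\midrule
height & $\sqrt{n/d}+\log n$ & $\sqrt{n/d}+\log n$ & true\\
find, general & $\frac n{d+1}\sqrt{n/d}+n$ & $\frac n{d+1}\sqrt{n/d}+n$ & true\\
find, median ($d\ge3$) & $n$ & $\frac n{d+1}\sqrt{n/d}+n$ & false\\
quicksort & $\frac n{d+1}\sqrt{n/d}+n\log n$ & $n\sqrt{n/d}+n\log n$ & false\\
\bottomrule
\end{tabular}
\caption{Orders of growth for $d\ge1/n$. Every entry is an upper bound for all pivot rules with constant budget and is attained by the classic rule. For the classic rule, the column on uniform noise is due to~\cite{MT,FKMZ}.}
\label{tab}
\end{table}

Finally, we prove tight bounds for Gaussian noise (Section~\ref{sec:gauss}). They improve the bound of~\cite{D12} on left-to-right maxima by removing a factor of at least $\log n$ from its first term.

Our upper bounds start from the textbook idea of counting well-placed pivots. We measure each pivot against its own distribution, and we deal with the pivot rule by a union bound over its possible answers. Our lower bounds adapt the increasing sequences of~\cite{D03,MT} and the mirrored sequences of~\cite{FKMZ}.

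\section{Hoare's Find Under Arbitrary Noise: General Bounds}
\label{sec:general}

\begin{theorem}\label{thm:main}
For every noise distribution, every pivot rule with constant budget, and every $s\in[0,1]^n$,
\[
\E\,\find=O(n+nqh)\qquad\text{and}\qquad\E H=O(h+\log n).
\]
If the noise has a monotone density and the rule is the classic or the median-of-three rule, then some $s$ attains both bounds up to constant factors.
\end{theorem}

Inserting the estimates for $q$ and $h$ proves the conjecture of~\cite{FKMZ} for Hoare's find and for scan maxima.

\begin{corollary}\label{cor:density}
If the noise has a density bounded by $1/d$, then every pivot rule with constant budget satisfies $\E\,\find=O\bigl(\frac n{d+1}\sqrt{n/d}+n\bigr)$ and $\E H=O(\sqrt{n/d}+\log n)$.
\end{corollary}

No better bounds in terms of $Q$ exist, by the following standard fact about subadditive functions. Given $\mu$, let $Q^*$ be the least concave majorant of $Q$ on $[0,\infty)$. Since $Q(t')\le(1+t'/t)Q(t)$ for all $t'$, we have $Q\le Q^*\le2Q$. Moreover, $Q^*$ increases from $Q^*(0+)=0$ to $1$. So it is both the distribution function and the concentration function of a monotone density. For that density the theorem is tight, and $q$ and $h$ have changed by a factor of at most $2$.

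We prove the upper bounds first and the lower bounds afterwards.

\subsection{Upper Bound}

Let $\eps=2^{-2\beta-7}$. A call is \emph{central} if both $(a,X_i)$ and $(X_i,b)$ have $\mu_i$-measure at least $\eps\mu_i(I)$. Lemma~\ref{lem:central} shows that it suffices to count central calls; it is the only place where the pivot rule matters. Lemma~\ref{lem:light} counts the calls for which $\mu_i(I)$ is small, and Lemma~\ref{lem:heavy} counts the remaining central calls.

\begin{lemma}\label{lem:central}
There is a random variable $\Lambda\ge0$ with $\E\Lambda\le2$ such that every path with $m$ central calls has at most $\Lambda+2m$ calls.
\end{lemma}

\begin{proof}
Fix $r\ge1$ and a word that prescribes $\beta$ answers and one direction for each of $r$ steps. We simulate the rule on $X$, but feed it the prescribed answers instead of the true ones, and we follow the prescribed directions. The partitions are computed correctly. The simulation stops early if it reaches an empty set.

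Condition on the pivots, their values, and the partitions of all steps before the current one. This determines $S$, $I$, and the next pivot $i$. We claim that the $X_j$ with $j\in S$ are conditionally independent, each with law $\mu_j$ conditioned on $I$. This is true at the root. A step reveals $X_i$ and then, for each other $j\in S$ separately, on which side of $X_i$ the element $X_j$ lies. So the claim follows by induction.

Since $\mu_i$ is atomless, $\mu_i((a,X_i))/\mu_i(I)$ is conditionally uniform on $[0,1]$. The current call is therefore non-central with conditional probability $2\eps$. Hence the simulation contains at least $r/2$ non-central calls with probability at most $2^r(2\eps)^{r/2}$.

Every path of $r$ calls in the true tree coincides with the simulation for one of the $2^{(\beta+1)r}$ words. Thus, a path of $r$ calls with at least $r/2$ non-central ones exists with probability at most
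\[
2^{(\beta+2)r}(2\eps)^{r/2}=2^{-r}.
\]
Let $\Lambda$ be the largest $r$ for which such a path exists, or $0$ if there is none. Then $\E\Lambda\le\sum_r r2^{-r}=2$. On a path with more than $\Lambda$ calls, more than half of the calls are central.
\end{proof}

\begin{lemma}\label{lem:light}
Fix $A\subseteq[n]$ and $u>0$. With high probability, the following statements hold.
\begin{enumerate}
\item[(a)] Every call satisfies $|S|\le2\sum_{j=1}^n\mu_j(I)+4\log n$.
\item[(b)] Every path has $O(u|A|+\log n)$ calls with $i\in A$ and $\mu_i(I)\le u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The endpoints of $I$ are elements or $\pm\infty$, which leaves at most $(n+1)^2$ choices. For each choice, condition on the values of the endpoints and apply \eqref{eq:ch1} with $y=4\log n$ to the other elements.

(b) Let $F_i$ be the distribution function of $\mu_i$, and let $j$ be the last pivot of the path. All intervals of the path contain $X_j$. So every call in question satisfies $|F_i(X_i)-F_i(X_j)|\le u$. For fixed $j$ and given $X_j$, these events are independent for $i\in A\setminus\{j\}$. Each has probability at most $2u$, because $F_i(X_i)$ is uniform. Apply \eqref{eq:ch1} with $y=4\log n$ and take a union bound over $j$.
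\end{proof}

The next lemma is deterministic. It uses the \emph{weight} $w(I)=\mu((a,b-1))$ of an interval $I=(a,b)$, which is $0$ if $|I|\le1$. The weight does not increase along a path. Since $s_j\in[0,1]$,
\begin{equation}\label{eq:w}
w(I)\le\mu_j(I)\le w(I)+2q\qquad\text{for all }j\in[n].
\end{equation}

\begin{lemma}\label{lem:heavy}
Let $t,u>0$ with $Q(t)\le\eps u$. Then every path has $O(1/t+\log(2+1/u))$ central calls with $\mu_i(I)>u$.
\end{lemma}

\begin{proof}
We ignore the last call of the path. Put each of the other calls in question into class $j$, where $j\ge0$ is minimal with $w(I)\le2^{j+1}u$. There are $O(\log(2+1/u))$ classes. By \eqref{eq:w}, a call in class $j$ has $\mu_i(I)>2^ju$. Its discarded piece $J$ thus satisfies
\[
\mu(J-s_i)=\mu_i(J)>\eps2^ju\ge Q(2^jt),
\]
and so $|J|>2^jt$.

Let $J_1,\dots,J_M$ be the discarded pieces of class $j$, ordered from left to right. They lie in the interval $(a^*,b^*)$ of the first call of the class. Let $g=1+\lceil2^{-j}/t\rceil$ and $m=\lfloor M/g\rfloor-1$, and select $J_g,J_{2g},\dots,J_{mg}$. Any $g-1$ pieces have total length at least $1$. So the selected pieces have distance at least $1$ from each other and from $a^*$ and $b^*$.

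Now shift each selected piece to the left by the value $s_i\in[0,1]$ of its own pivot. The shifted pieces are still disjoint, and they lie in $(a^*,b^*-1)$. Comparing $\mu$-measures gives $m\eps2^ju\le2^{j+1}u$. Therefore $M\le(2/\eps+2)g=O(1+2^{-j}/t)$. Summing over the classes proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
With high probability, every path with $r$ calls costs $O\bigl(n(1+\Lambda)+(nq+\log n)r\bigr)$ comparisons.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:light}(a) and \eqref{eq:w}, a call costs at most $2nw(I)+4nq+4\log n$. It remains to sum the weights.

Let $r(v)$ be the number of calls on the path with $w(I)>v$. These calls form an initial segment and satisfy $\mu_i(I)>v$. For $v\ge q/\eps$, Lemma~\ref{lem:heavy} applies with $t=1$ and $u=v$. Together with Lemma~\ref{lem:central}, it gives $r(v)\le\Lambda+O(\log(2+1/v))$. For smaller $v$, we use $r(v)\le r$. The sum of the weights is thus
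\[
\int_0^1r(v)\,dv\le qr/\eps+\Lambda+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:main}]
Choose $t$ with $nQ(t)+1/t\le2h$, and let $u=\max\{Q(t)/\eps,1/n\}$. By Lemma~\ref{lem:light}(b) with $A=[n]$ and Lemma~\ref{lem:heavy}, with high probability every path has $O(nu+1/t+\log n)=O(h+\log n)$ central calls. Lemma~\ref{lem:central} yields $\E H=O(h+\log n)$. Lemma~\ref{lem:cost} then gives
\[
\E\,\find=O\bigl(n+(nq+\log n)(h+\log n)\bigr).
\]
If $q\le n^{-1/2}$, then $h\le\sqrt n+1$ by \eqref{eq:h}, and the bound is $O(n)$. Otherwise, $nq>\sqrt n$ and $h\ge n^{1/4}$, and both logarithms can be dropped.
\end{proof}

\subsection{Lower Bound}
\label{ssec:lower}

We treat both rules at once. As in~\cite{FKMZ}, we use that the pivot never exceeds the larger of the first and the last element.

Fix levels $e_0<\dots<e_K$ and positions $1\le p_1\le\dots\le p_K\le n/2$. We say that $j\in[K]$ is \emph{reached} if the maximum of the first $p_j$ elements and the maximum of the last $p_j$ elements both lie in $(e_{j-1},e_j]$. Let $Z$ be the number of reached indices. The elements at positions $p_K+1,\dots,n-p_K$ are the \emph{middle elements}. Let $Y$ be the number of middle elements above $e_K$. Note that $Y$ and $Z$ are independent.

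\begin{lemma}\label{lem:reach}
For the classic and the median-of-three rule, $H\ge Z$ and $\find(n)\ge YZ$. More generally, $\find(k)\ge YZ$ whenever $Y\ge n+1-k$.
\end{lemma}

\begin{proof}
Let $j_1<\dots<j_Z$ be the reached indices. We show by induction that the $r$-th call of the rightmost path exists and that its pivot is at most $e_{j_r}$.

All earlier pivots are at most $e_{j_r-1}$. So the $r$-th call exists and contains the two maxima that witness $j_r$. Its first element is therefore among the first $p_{j_r}$ positions, and its last element is among the last $p_{j_r}$ positions. Both are at most $e_{j_r}$, and hence so is the pivot.

If $Y\ge n+1-k$, then the target exceeds $e_K$. Hoare's find then performs these $Z$ calls, and each of them compares its pivot with the $Y$ middle elements above $e_K$.
\end{proof}

For $KB\le n/4$ and $Kt\le1$, the \emph{staircase} with parameters $t,B,K$ is the following sequence $s$. It starts with $K$ blocks of $B$ positions each, where block $j$ has the value $jt$. It ends with the same blocks in reverse order. All other positions have the value $1$. For staircases, we always take $p_j=jB$.

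Suppose that the noise never exceeds $z$ and that $\mu((z-t,z])\ge1/B$. With $e_j=z+jt$, the index $j$ is reached as soon as both copies of block $j$ contain an element with noise above $z-t$. Thus
\begin{equation}\label{eq:stair}
\E Z\ge(1-1/\e)^2K\ge K/3 .
\end{equation}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:main}]
Both rules commute with reflections of the real line. So we may assume that the density is non-decreasing up to $z$ and vanishes beyond $z$. Then $Q(t)=\mu((z-t,z])$. By continuity, there is a $t$ with $nQ(t)=1/t$, and $h\le2/t$. If $t>1/8$, then the trivial lower bounds suffice.

Otherwise, take the staircase with $B=\lceil nt\rceil=\lceil1/Q(t)\rceil\le2nt$ and $K=\lfloor1/(8t)\rfloor\ge h/32$. There are at least $n/2$ middle elements. Each of them exceeds $e_K\le z+1/8$ with probability at least $Q(7/8)\ge q/2$. Lemma~\ref{lem:reach} and \eqref{eq:stair} give $\E H=\Omega(h)$ and $\E\,\find(n)\ge\E Y\cdot\E Z=\Omega(nqh)$.
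\end{proof}

\section{Hoare's Find Under Uniform Noise: Finding a Given Rank}
\label{sec:rank}

In this section, the noise is uniform on $[0,d]$ with $d\ge1/n$. For $k\in[n]$, let
\[
\kappa=\min\{k,n+1-k\}\qquad\text{and}\qquad\theta=1-\frac{\kappa d}n .
\]
For $d\ge1$, every element can take every value in $[1,d]$. Roughly speaking, $\theta$ is the distance by which the adversary can push the target out of this interval.

\begin{theorem}\label{thm:rank}
For the classic and the median-of-three rule,
\[
\max_{s\in[0,1]^n}\E\,\find(k)=
\begin{cases}
\Theta\Bigl(n+\frac n{d+1}\bigl(\theta\sqrt{n/d}+\log n\bigr)\Bigr)&\text{if }\theta\ge0,\\[4pt]
\Theta\Bigl(n+\frac n{d+1}\log\bigl(2+\min\{n,1/|\theta|\}\bigr)\Bigr)&\text{if }\theta<0.
\end{cases}
\]
The upper bounds hold for every pivot rule with constant budget.
\end{theorem}

For the median, $k=\lceil n/2\rceil$, we have $\theta=1-d/2+O(d/n)$. So the cost is $\Theta(n\log n+(2-d)n^{3/2})$ for $1\le d\le2$, and it is $\Theta\bigl(n\log(2+\min\{n,\frac1{d-2}\})\bigr)$ for $d>2$.

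Both proofs use the reflection $X_j\mapsto d+1-X_j$. It preserves the model, $\kappa$, and $\theta$.

\subsection{Upper Bound}

We have $\kappa\le3n/4$, so $d\le1$ implies $\theta\ge1/4$. If $\theta\ge1/8$ or $d\ge n^{1/3}$, then Corollary~\ref{cor:density} gives the bound. We therefore assume that $1\le d\le n^{1/3}$, that $\theta<1/8$, and that $n$ is large.

Let $x$ be the value of the target, and let $\xi=5\sqrt{d\ln n/n}$. If $x>y$, then at least $\kappa=(1-\theta)n/d$ elements exceed $y$. The expected number of such elements is at most $\sum_j(s_j+d-y)_+/d$. By \eqref{eq:ch2} with $M=2n/d$, we obtain for every fixed $y$:
\begin{equation}\label{eq:loc}
\text{if }\sum_j(s_j+d-y)_+\le\min\{1-\theta-\xi,\,2\}\cdot n,\text{ then $x\le y$ with high probability.}
\end{equation}

We count the central calls on the path to the target with $X_i<x$. Those with $X_i>x$ are handled by reflection. For such a call, let $J=I\cap[s_i,s_i+d]$, and let $c=\max\{a,s_i\}$ be the left endpoint of $J$. Then $\mu_i(I)=|J|/d$ and $X_i-c\ge\eps|J|$. We say that the call is \emph{fast} if $x-c\le2|J|$, and \emph{slow} otherwise.

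\begin{lemma}\label{lem:fast}
For $0<\tau\le d$, there are $O(\log(2d/\tau))$ fast calls with $|J|\ge\tau$. Every slow call satisfies $J=(c,s_i+d]$, up to endpoints, and $x-(s_i+d)>|J|$.
\end{lemma}

\begin{proof}
A fast call has $x-X_i\le(1-\eps/2)(x-c)$, and all later calls have their value of $c$ at or above this $X_i$. So $x-c$ shrinks by a constant factor from one fast call to the next. It is at most $2d$, and it is at least $\eps\tau$ if $|J|\ge\tau$.

For a slow call, the right endpoint $c+|J|$ of $J$ is smaller than $x-|J|$. Since $x<b$, this endpoint is $s_i+d$.
\end{proof}

\paragraph{The Case $\theta\ge-n^{-1/4}$.}
Let $L=\theta_++\xi<1/4$ and $A=\{j\mid s_j\le1/2\}$. By \eqref{eq:loc}, we may assume $x\le d+L$. If $|A|\ge2Ln$, then $\sum_js_j\le(1-L)n$, and we may even assume $x\le d$.

There are $O(\log n)$ fast calls, by Lemma~\ref{lem:fast} with $\tau=d/n$ and Lemma~\ref{lem:light}(b) with $u=1/n$.

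If a slow call exists, then $x>d$, and hence $|A|<2Ln$. By Lemma~\ref{lem:fast}, every slow call has $s_i<L$ and $|J|<L$. So it has $i\in A$ and $J\subseteq(d-L,d+L)$. The intervals $(c,X_i)$ are disjoint and have length at least $\eps|J|$. Thus, at most $2L\sqrt{n/d}/\eps$ slow calls have $|J|>\sqrt{d/n}$. The other slow calls have $\mu_i(I)\le1/\sqrt{nd}$, and Lemma~\ref{lem:light}(b) bounds their number by $O(L\sqrt{n/d}+\log n)$.

Since $\xi\sqrt{n/d}=O(\log n)$, the path has at most $\Lambda+O(\theta_+\sqrt{n/d}+\log n)$ calls. Lemma~\ref{lem:cost} with $q=1/d$ gives an expected cost of $O\bigl(n+\frac nd(\theta_+\sqrt{n/d}+\log n)\bigr)$. This is the claimed bound, also for $-n^{-1/4}\le\theta<0$.

\paragraph{The Case $\theta<-n^{-1/4}$.}
Let $\eta=\min\{1,|\theta|\}/2$. For large $n$, we have $\xi\le\eta$. By \eqref{eq:loc} and reflection, we may assume $1+\eta\le x\le d-\eta$. Then every interval $[s_i,s_i+d]$ contains $[x-\eta,x+\eta]$. So there are no slow calls, and $|J|\ge\min\{|I|,\eta\}$.

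For $0<\tau\le1$, the calls with $|I|>\tau$ form an initial segment of the path. By Lemmas~\ref{lem:fast} and~\ref{lem:central}, their number is at most
\[
\Lambda+O\bigl(\log(2d/(\eta\tau))\bigr).
\]
By Lemma~\ref{lem:cost}, the calls with $|I|>1$ therefore cost $O\bigl(n+\frac nd\log(2d/\eta)\bigr)$ in expectation.

Each of the other calls costs at most $2n|I|/d+4\log n$ by Lemma~\ref{lem:light}(a). Integrating the displayed bound over $\tau\in(0,1)$ shows that their lengths $|I|$ sum to at most $\Lambda+O(\log(2d/\eta))$. Moreover, $\E H\cdot\log n=O(n)$. Altogether, the expected cost is $O\bigl(n+\frac nd\log(1/\eta)\bigr)$, as claimed.\qed

\subsection{Lower Bound}

By reflection, we may assume $\kappa=n+1-k$. We give one sequence for the term $\theta\sqrt{n/d}$ and one for the logarithmic term. In both cases, $Y$ will be binomial with
\begin{equation}\label{eq:Y}
\E Y\ge\min\Bigl\{\frac{3n}4,\ \max\Bigl\{1-\theta,\frac12\Bigr\}\cdot\frac nd\Bigr\}\ge\kappa .
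\end{equation}
With probability at least $1/2$, we then have $Y\ge\lfloor\E Y\rfloor\ge\max\{\kappa,\E Y/2\}$. So Lemma~\ref{lem:reach} and independence yield $\E\,\find(k)=\Omega\bigl(\frac n{d+1}\E Z\bigr)$.

\paragraph{The Term $\theta\sqrt{n/d}$.}
We may assume $\theta\sqrt{n/d}\ge16$. Take the staircase with $t=\sqrt{d/n}$, $B=\lceil\sqrt{nd}\rceil$, and $K=\lfloor\theta\sqrt{n/d}/16\rfloor$, and let $e_j=d+jt$. There are at least $(1-\theta/4)n$ middle elements. Each exceeds $e_K$ with probability at least $\min\{1,(1-\theta/16)/d\}$. As $(1-\theta/4)(1-\theta/16)\ge1-\theta/2$, we get \eqref{eq:Y}. By \eqref{eq:stair}, $\E Z=\Omega(\theta\sqrt{n/d})$.

\paragraph{The Logarithmic Term.}
We mirror the sequence that Fouz et al.\ use for $d=2$. Let $\eta=\max\{-\theta,n^{-1/2}\}$. It suffices to achieve $\E Z=\Omega(\log(1/\eta))$, and we may assume $\eta\le1/16$. Let
\[
K=\lfloor\log(1/(4\eta))\rfloor,\qquad p_j=2^j,\qquad e_j=d(1-2^{-j}).
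\]
The first and the last $2^K$ entries of $s$ are $0$, and all others are $1$. The maximum of the first $2^j$ elements lies in $(e_{j-1},e_j]$ with probability
\[
(1-2^{-j})^{2^j}-(1-2^{1-j})^{2^j}\ge\tfrac14-\e^{-2}>\tfrac19 .
\]
Hence $\E Z\ge K/81$. Since $2^K\le1/(4\eta)\le\eta n/4$, there are at least $(1-\eta/2)n$ middle elements. Each exceeds $e_K$ with probability $\min\{1,1/d+2^{-K}\}\ge\min\{1,(1+4\eta)/d\}$. As $(1-\eta/2)(1+4\eta)\ge1+\eta\ge1-\theta$, we get \eqref{eq:Y}.\qed

\section{Quicksort and the Median Under Arbitrary Densities}
\label{sec:density}

For quicksort, a bound on the density is not enough to recover the bound for uniform noise. The missing parameter is the total variation $V$ of the density, viewed as a function on $\R$.

\begin{theorem}\label{thm:quick}
Every pivot rule with constant budget satisfies $\E\,\quick=O(nh+n\log n)$ for every noise distribution and every $s$. If the noise has a density that is bounded by $1/d$ and has total variation at most $V$, then
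\[
\E\,\quick=O\bigl(\min\{1,V\}\cdot n\sqrt{n/d}+n\log n\bigr).
\]
For all $d\ge1/n$ and $2/d\le V\le\infty$, the classic rule attains this bound for some such density and some $s$.
\end{theorem}

A unimodal density bounded by $1/d$ has $V\le2/d$, and the bound becomes $O\bigl(\frac n{d+1}\sqrt{n/d}+n\log n\bigr)$. For uniform noise, this is tight for median-of-three by Theorem~\ref{thm:main}, since $\quick\ge\find$. Without unimodality, the factor $1/(d+1)$ is lost. The advantage of the median disappears as well.

\begin{theorem}\label{thm:median}
For every $d\ge1/n$, there are a density bounded by $1/d$ and a sequence $s$ for which the classic rule satisfies $\E\,\find(\lceil n/2\rceil)=\Omega\bigl(\frac n{d+1}\sqrt{n/d}+n\bigr)$.
\end{theorem}

This matches Corollary~\ref{cor:density}.

\subsection{Upper Bound for Quicksort}

Calls of equal depth have disjoint sets $S$, so $\quick\le nH$. By Theorem~\ref{thm:main}, only the case $V<1$ remains.

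Let $f$ be the density, and let $\rho$ be the measure whose density at $y$ is the variation of $f$ on $[y-1,y]$. Then $\rho(\R)\le V$, and $|\mu_j(J)-\mu(J)|\le\rho(J)$ for all $j$ and all intervals $J$. In the following, sums range over all $n$ calls. Calls of equal depth have disjoint intervals, so $\sum\rho(I)\le VH$. Lemma~\ref{lem:light}(a) gives
\begin{equation}\label{eq:quick}
\quick\le2n\sum\mu(I)+2nVH+4n\log n .
\end{equation}

We say that a call is \emph{calm} if $\mu(I)\ge1/n$ and $\rho(I)\le\eps\mu(I)/4$. If a call is calm and central, then both parts $J$ of its interval satisfy
\[
\mu(J)\ge\eps\mu_i(I)-\rho(I)\ge\eps\mu(I)-(1+\eps)\rho(I)\ge\eps\mu(I)/2 .
\]
So $\mu(I)$ shrinks by a constant factor, and every path has $O(\log n)$ calm central calls.

For $y\in\R$, the calls with $y\in I$ form a path. By Lemma~\ref{lem:central}, their number is at most $\Lambda+O(\log n)$ plus twice the number of non-calm calls with $y\in I$. Integrating over $y$ with respect to $\mu$ gives
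\[
\sum\mu(I)\le\Lambda+O(\log n)+2\sum_{\text{non-calm}}\mu(I)\le\Lambda+O(\log n)+2+8VH/\eps ,
\]
because a non-calm call has $\mu(I)\le1/n+4\rho(I)/\eps$. With \eqref{eq:quick} and Corollary~\ref{cor:density}, we obtain $\E\,\quick=O(n\log n+Vn\sqrt{n/d})$.\qed

\subsection{Lower Bounds}

The idea is that one staircase produces a long chain of calls at every gap in the support of the noise. Let $1\le d\le n/64$. We use the classic rule and the staircase with $t=\sqrt{d/n}$, $B=\lceil\sqrt{nd}\rceil$, and $K=\lfloor1/(8t)\rfloor$.

We call $z$ an \emph{edge} if the density equals $1/d$ on $(z-1,z)$ and $0$ on $(z,z+1)$. For an edge $z$, let $Z_z$ count those of the first $K$ blocks that contain an element with noise in $(z-t,z]$. Let $Y_z$ count the middle elements with noise in $(z-7/8,z]$; their values lie in $(z+1/8,z+1]$. These are independent binomial variables with $\E Z_z\ge K/2$ and $\E Y_z\ge n/(4d)$.

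\begin{lemma}\label{lem:edge}
For every edge $z$, there are $Z_z$ calls whose pivots lie in $(z,z+1/8]$ and whose intervals contain $(z+1/8,z+1]$.
\end{lemma}

\begin{proof}
If an element of block $j$ has value at most $z+1$, then its noise is at most $z$, and so its value is at most $z+jt$.

Suppose that block $j$ is counted by $Z_z$. Let $i$ be the first position with $X_i\in(z+(j-1)t,z+1]$. Then $i$ belongs to block $j$, and $X_i\le z+jt\le z+1/8$. Under the classic rule, all ancestors of the call with pivot $i$ have their pivots at earlier positions. None of these pivots lies in $(X_i,z+1]$. Hence the interval of the call contains $(X_i,z+1]$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:quick}]
For $d<1$, use uniform noise and Theorem~\ref{thm:main}. For $d>n/64$, the trivial bound suffices.

Otherwise, let $m=\lfloor d\min\{1,V/2\}\rfloor\ge1$. Take the uniform distribution on $m$ intervals of length $d/m\ge1$ that are separated by gaps of length $1$. Its density is bounded by $1/d$, has total variation $2m/d\le V$, and has $m$ edges. The calls that Lemma~\ref{lem:edge} provides for different edges are distinct. Thus
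\[
\E\,\quick\ge\sum_z\E Y_z\cdot\E Z_z=\Omega\Bigl(\frac md\cdot n\sqrt{n/d}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
For $d\le1$, use Theorem~\ref{thm:rank}. The case $1<d<2$ follows from the case $d=2$, and the case $d>n^{1/3}$ is trivial. So let $2\le d\le n^{1/3}$, and let $n$ be large.

Take the uniform distribution on $[-d/2,0]\cup[1,1+d/2]$, for which $0$ is an edge. The number of elements of value at most $1$ is binomial with parameters $n$ and $1/2$. So it is at least $\lceil n/2\rceil$ with probability at least $1/2$. The number of elements of value at most $1/8$ has mean at most $n/2-n/(4d)$ and variance at most $n$. By Chebyshev's inequality, it is smaller than $n/2$ with probability $1-O(d^2/n)=1-o(1)$. Also by Chebyshev's inequality, $Y_0$ and $Z_0$ are at least half their means with probability $1-o(1)$.

With probability at least $1/2-o(1)$, all these events occur. Then the median lies in $(1/8,1]$, and Hoare's find performs all calls of Lemma~\ref{lem:edge}. They cost at least $Y_0Z_0=\Omega((n/d)^{3/2})$.
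\end{proof}

\section{Hoare's Find Under Gaussian Noise}
\label{sec:gauss}

The Gaussian density has no sharp edge, and Theorem~\ref{thm:main} is not tight for it. Counting central calls nevertheless gives the exact order.

\begin{theorem}\label{thm:gauss}
Let the noise be Gaussian with mean $0$ and standard deviation $\sigma\ge1/n$, and let $\gamma=\sqrt{\ln(2+n\sigma)}$. For the classic and the median-of-three rule,
\[
\max_s\E\,\find=\Theta\Bigl(n+\frac n\sigma\min\Bigl\{\frac1\sigma,\gamma\Bigr\}\Bigr)
\qquad\text{and}\qquad
\max_s\E H=\Theta\Bigl(\frac\gamma\sigma+\log n\Bigr).
\]
The upper bounds hold for every pivot rule with constant budget.
\end{theorem}

Let $\Phi$ be the standard normal distribution function, and let $\bar\Phi=1-\Phi$. For $0<v<1$, put $z_v=\sqrt{2\ln(1/v)}$, so that $\bar\Phi(z_v)\le v$.

\subsection{Upper Bound}

Let $W(I)=\max_{0\le y\le1}\mu(I-y)$ and $R_v=1/\sigma+2z_{\eps v}\ge1$. Let $N$ be the number of elements with $|\nu_j|>\sqrt2\gamma\sigma$. Then $\E N\le2n\e^{-\gamma^2}\le2/\sigma$.

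\begin{lemma}\label{lem:gauss}
For $0<v<1$, every path has at most $\Lambda+O\bigl(\min\{R_v^2,\ N+\gamma R_v+\log(2/v)\}\bigr)$ calls with $W(I)>v$.
\end{lemma}

\begin{proof}
These calls form an initial segment. Their intervals satisfy $|I|>v\sigma$, $a<1+\sigma z_v$, and $\Phi(b/\sigma)>v$. By Lemma~\ref{lem:central} and reflection, it suffices to count the central calls of the segment, except its last call, whose discarded piece is $(a,X_i)$.

For such a call, $X_i$ is the left endpoint of the next interval, so $X_i<1+\sigma z_v$. Since $\Phi$ is log-concave and the call is central,
\[
\frac{\Phi(X_i/\sigma)}{\Phi(b/\sigma)}\ge\frac{\Phi((X_i-s_i)/\sigma)}{\Phi((b-s_i)/\sigma)}\ge\eps ,
\]
and so $X_i>-\sigma z_{\eps v}$. Thus, the discarded pieces of these calls, except the first one, have total length at most $\sigma R_v$. Moreover, $\nu_i\le X_i\le\sigma R_v$.

Let $\ell=\sigma/(1+(\nu_i)_+/\sigma)$ and $\tau=\min\{\ell,|I|/2\}$. We claim that
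\begin{equation}\label{eq:step}
X_i-a\ge\e^{-2}\eps\tau .
\end{equation}
We may assume $X_i-a<\tau$. Then $(X_i,X_i+\tau)\subseteq I$. Take any point of $(a,X_i)$ and any point of $(X_i,X_i+\tau)$, and write them as $s_i+\sigma y$ and $s_i+\sigma y'$. Then $0\le y'-y\le2\ell/\sigma$ and $y'\le1+\nu_i/\sigma$. Hence $(y'^2-y^2)/2\le(y'-y)y'\le2$. The density of $\mu_i$ at the second point is therefore at least $\e^{-2}$ times its density at the first. This gives
\[
\mu_i(I)\ge\e^{-2}\tau\,\frac{\mu_i((a,X_i))}{X_i-a}\ge\e^{-2}\tau\,\frac{\eps\mu_i(I)}{X_i-a},
\]
which proves \eqref{eq:step}.

If $\tau=|I|/2$, then $|I|\le2\sigma$, and the call shrinks $|I|$ by a constant factor. As $|I|>v\sigma$, this happens $O(\log(2/v))$ times. If $\tau=\ell$ and $\nu_i\le\sigma y$ for some $y\ge1$, then the discarded piece has length $\Omega(\sigma/y)$. This happens $O(yR_v)$ times. The choice $y=R_v$ covers all calls and gives the first bound, since $\log(2/v)=O(R_v^2)$. The choice $y=\sqrt2\gamma$ misses at most $N$ calls and gives the second bound.
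\end{proof}

For the height, take $v=1/n$. Then $R_v=O(1/\sigma+\sqrt{\log n})$. The calls with $W(I)\le1/n$ number $O(\log n)$ on every path by Lemma~\ref{lem:light}(b). The first bound of Lemma~\ref{lem:gauss} for $\sigma\ge1$ and the second for $\sigma<1$ give $\E H=O(\gamma/\sigma+\log n)$.

For Hoare's find, a call costs at most $2nW(I)+4\log n$ by Lemma~\ref{lem:light}(a). Integrating Lemma~\ref{lem:gauss} over $v\in(0,1)$ bounds the sum of $W(I)$ along every path by
\[
\Lambda+O\bigl(\min\{1+\sigma^{-2},\ N+\gamma(1+1/\sigma)\}\bigr).
\]
The expectation of this is $O(1)$ for $\sigma\ge1$ and $O(\sigma^{-1}\min\{1/\sigma,\gamma\})$ for $\sigma<1$. The remaining term $\E H\cdot\log n=O(n+n/\sigma)$ is within the claimed bound.\qed

\subsection{Lower Bound}

For $\sigma>1/4$, the trivial bounds suffice, so let $\sigma\le1/4$. For a parameter $1\le y\le\gamma$ and a small absolute constant $0<c\le1/4$, take the staircase with
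\[
t=\sigma/y,\qquad B=\lceil1/\bar\Phi(y)\rceil,\qquad K=\lfloor cy/\sigma\rfloor,\qquad e_j=jt+\sigma y .
\]
Since $B=O(y\e^{y^2/2})$, we have $KB=O(c\,\e^{\gamma^2}/\sigma)=O(cn)$. So $KB\le n/4$ if $c$ is small enough. If $K=0$, then the trivial bounds suffice again.

For $m\ge0$, an element of block $j-m$ exceeds $e_j$ with probability $\bar\Phi(y+m/y)\le\e^{-m}\bar\Phi(y)$. Over the first $j$ blocks, these probabilities are at most $1/2$ each and sum to at most $4$. So, with probability at least $\e^{-8}$, no element of the first $j$ blocks exceeds $e_j$. Given this, the elements of block $j$ lie in $(e_{j-1},e_j]$ independently, each with probability at least
\[
\Phi(y)-\Phi(y-1/y)\ge\Phi'(y)/y\ge\bar\Phi(y)\ge1/B .
\]
The same holds for the last $j$ blocks. Thus, every $j$ is reached with constant probability, and $\E Z=\Omega(y/\sigma)$.

With $y=\gamma$, Lemma~\ref{lem:reach} gives the bound on the height. With $y=\min\{\gamma,1/(4\sigma)\}$, we have $e_K\le1/2$. Then $\E Y\ge n/4$, and Lemma~\ref{lem:reach} gives the bound for Hoare's find.\qed

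\section{Concluding Remarks}

The upper bound for Hoare's find depends on the noise only through its concentration function and on the pivot rule only through its budget. In these terms it is optimal for every constant budget. Quicksort and the median are more sensitive: a density with gaps can make them polynomially slower than uniform noise with the same maximum density.

Some questions remain open. We have determined the smoothed complexity of Hoare's find for monotone and for Gaussian densities, but we have no formula that is tight for each individual noise distribution. Our lower bounds assume that partitioning preserves the order, and those of Section~\ref{sec:density} are proved for the classic rule only. No such bound can hold for all rules, since random pivots give linear expected cost. It would be interesting to know whether a simple deterministic rule, such as taking the middle element, has asymptotically smaller smoothed complexity than the classic rule.

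\end{document}
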